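\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\tr}{\mathop{\mathrm{tr}}}
\newcommand{\List}{\par\smallskip\noindent{\bf List.} }
\allowdisplaybreaks

\begin{document}

\title{Classification of $7$-dimensional nilpotent Lie algebras\\ over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We list the nilpotent Lie algebras of dimension $7$ over an arbitrary field, each isomorphism class exactly once. The field may have characteristic $2$, and it need not be perfect. As a consequence we obtain the number of these algebras over every finite field. The proof uses explicit changes of generators and does not depend on computer calculations.
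\end{abstract}

\section{Introduction}

The nilpotent Lie algebras of dimension $6$ are known over every field $F$. W.~de~Graaf (\cite{graaf}) listed them in characteristic different from $2$. There are $26+4s$ of them, where $s$ is the order of $F^*/F^{*2}$. Characteristic $2$ was added by S.~Cical\`o, W.~de~Graaf and C.~Schneider (\cite{cgs}).

In dimension $7$ complete lists exist for particular fields. They are due to C.~Seeley (\cite{seeley}, over $\C$), M.-P.~Gong (\cite{gong}, over $\R$ and over algebraically closed fields of characteristic not $2$) and C.~Schneider (\cite{schneider}, over $\F_2$, $\F_3$, $\F_5$). The larger prime fields are covered by the work of D.~Wilkinson (\cite{wilk}) and of E.~O'Brien and M.~Vaughan-Lee (\cite{ovl}) on groups of order $p^7$. Over general fields, special kinds of algebras have been studied: those of class $2$ by M.~Stroppel (\cite{stroppel}) and G.~Bazzoni (\cite{bazzoni}), and the filiform ones by O.~Falc\'on, R.~Falc\'on and J.~N\'u\~nez (\cite{ffn}). We know of no complete list over $\Q$, over a finite field that is not prime, or over a field of characteristic $2$ other than $\F_2$.

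Here we treat dimension $7$ with no hypothesis on the field. As in \cite{schneider}, we sort the algebras by the dimensions of their lower central factors. For each sequence of dimensions we find a few multiplication tables with parameters. Then we determine how the parameters react to a change of generators. This is a variant of the method of central extensions (\cite{ss}, \cite{graaf}), in which the extensions of several algebras are handled together. Adapted bases and their elementary changes are familiar from the filiform case (\cite{vergne}, \cite{gjk}). Our result is the following.

\begin{thm}\label{main}
Let $F$ be any field. Every $7$-dimensional nilpotent Lie algebra over $F$ is isomorphic to exactly one of the algebras listed in Section~\ref{class}. In particular, the number of isomorphism classes over $\F_q$ is
$$N_7(\F_q)=\begin{cases}
8q+184+2\gcd(q-1,3)&\text{if $q$ is a power of $2$,}\\
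7q+178&\text{if $q$ is a power of $3$,}\\
7q+174+2\gcd(q-1,3)&\text{otherwise.}\end{cases}$$
\end{thm}

For prime $q$ the last line is Vaughan-Lee's formula (see \cite{schneider}). Square classes no longer suffice to index the list. We also need cube classes, norm groups and ternary quadratic forms, and in characteristic $2$ some explicit quotients of the additive group of $F$.

Sections~\ref{constr} and~\ref{iso} explain how the tables are found and compared. Section~\ref{facts} fixes the notation and collects some linear algebra. Theorem~\ref{main} is proved in Section~\ref{class}. Section~\ref{exa} gives an example, and Section~\ref{comm} compares the result with earlier computations.

\section{Constructing the multiplication tables}\label{constr}

Let $L=L^1\supset L^2\supset\cdots$ be the lower central series of a nilpotent Lie algebra. The {\em type} of $L$ is $(d_1,d_2,\ldots)$, where $d_k=\dim L^k/L^{k+1}$. By generators we mean elements that form a basis modulo $L^2$. Given generators $x_1,x_2$ we write $D=\mathrm{ad}\,x_1$. We say that $x_2,\ldots,x_n$ is a {\em chain} if $x_{k+1}=Dx_k$ for $2\le k<n$. Along a chain the Jacobi identity reads
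\begin{equation}\label{rec}
[x_{k+1},v]=D[x_k,v]-[x_k,Dv].
\end{equation}

\begin{lem}\label{start}
Suppose that $d_2=1$. Then $L$ has generators $x_1,x_2,y_1,y_2,\ldots$ such that the span $U$ of the $y_i$ satisfies $[U,L^k]\subset L^{k+2}$ for all $k$. Moreover $d_3\le2$. If $d_3=1$, we can arrange that the chain $x_2,\ldots,x_5$ satisfies
$$[x_2,x_3]\in L^4,\qquad L^3=Fx_4+L^4,\qquad L^4=Fx_5+L^5;$$
in particular $d_4\le 1$. The space $U+L^2$, and for $d_3=1$ also $Fx_2+U+L^2$, is independent of the choices.
\end{lem}

\begin{proof}
The product induces an alternating form on $L/L^2$ with values in $L^2/L^3$. We shall apply the lemma only when $L^3\neq0$, and we make this part of its hypothesis. The form then has rank $2$. Indeed, if the rank were larger, every $v\in L$ would commute modulo $L^3$ with two elements whose product spans $L^2/L^3$. The Jacobi identity would give $[v,L^2]\subset L^4$, and so $L^3=0$.

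Let $U$ lift the radical of the form. Then $[U,L]\subset L^3$, and $[U,L^k]\subset L^{k+2}$ follows by induction. Hence $[x_1,x_3]$ and $[x_2,x_3]$ span $L^3/L^4$. If $d_3=1$, take $x_2$ in the centraliser of $L^2/L^4$. Then $[x_2,x_4]=D[x_2,x_3]\in L^5$, so $x_5$ spans $L^4/L^5$.
\end{proof}

Together with $d_2\le\binom{d_1}2$, the lemma leaves seventeen types in dimension $7$:
\begin{gather*}
(7),\ (6,1),\ (5,2),\ (4,3),\ (5,1,1),\ (4,1,2),\ (3,3,1),\ (3,2,2),\ (4,2,1),\\
(2,1,2,2),\ (4,1,1,1),\ (3,1,2,1),\ (3,2,1,1),\\
(2,1,2,1,1),\ (2,1,1,1,2),\ (3,1,1,1,1),\ (2,1,1,1,1,1).
\end{gather*}
For each type we choose a basis compatible with the lower central series and use the Jacobi identity to express all products in a few parameters. Products that are neither displayed nor part of the definition of the basis are zero. Conversely, each table below satisfies the Jacobi identity for all admitted values of its parameters. To check this, only triples in $L^i\times L^j\times L^k$ with $L^{i+j+k}\ne0$ need to be considered.

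\section{Isomorphism}\label{iso}

Fix a table. A {\em frame} of $L$ is a basis in which $L$ has this table, for some values of the parameters. Two sets of values give isomorphic algebras if and only if they belong to two frames of the same algebra.

With one exception, treated directly in Section~\ref{s3211}, the frames have the following description. Modulo $L^2$ the generators form any basis adapted to certain canonical subspaces. Let $G$ be the group of the corresponding base changes. Some generators are {\em free}: every lift to $L$ is allowed. The others are {\em normalised}: their lifts are subject to linear conditions, which depend only on the free generators and can always be met. The remaining basis elements are defined as products, apart from some named $w$ or $w_i$, which are chosen to span given lower central factors.

A {\em move} is one of the following operations.
\begin{enumerate}
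\item Apply an element of a fixed generating set of $G$.
\item Add to a free generator a multiple of a basis element lying in $L^2$.
\item Add to a normalised generator an element of $L^2$ that satisfies its conditions.
\item Make another choice of the elements $w$, $w_i$.
\end{enumerate}
After a move of the first two kinds the normalised generators are corrected by elements of $L^2$. After every move the products defining the basis are recomputed.

\begin{lem}\label{moves}
Any two frames of $L$ are connected by a sequence of moves.
\end{lem}

\begin{proof}
Moves of the first kind make the generators agree modulo $L^2$. If the free generators agree modulo $L^k$, $k\geq 2$, moves of the second kind make them agree modulo $L^{k+1}$. So we may assume that they are equal. Corresponding normalised generators then satisfy the same linear conditions, and so does their difference. Moves of the last two kinds finish the proof.
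\end{proof}

In each case we record the moves that affect the parameters. {\em Moves that are not mentioned leave them unchanged.} By {\em scaling} we mean $x_1\to\lambda x_1$, $x_2\to\mu x_2$, $y\to\nu y$, and we give the factors by which the parameters are multiplied. The letter $t$ denotes an arbitrary element of $F$, and a tilde marks an element of the new frame.

\section{Notation and useful facts}\label{facts}

The characteristic of $F$ is $\chi$. In the lists, symbols have the following ranges.
\begin{center}
\begin{tabular}{ll}
$*$ & $0$ and $1$, independently at each occurrence\\
$\zeta$ & all elements of $F$\\
$\epsilon$ & representatives of $F^*/F^{*2}$\\
$\eta$ & the same representatives, and $0$\\
$\gamma$ & representatives of $F^*/F^{*3}$\\
$\tau,\tau'$ & only $0$ if $\chi\ne2$; representatives of $F$ under $\tau\sim\rho^2\tau+t^2$ if $\chi=2$\\
$(\alpha,\beta)$ & representatives of $F\times F$ under $(\alpha,\beta)\sim(\rho(\alpha+2t),\rho^2(\beta+\alpha t+t^2))$\\
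$E$ & the algebras $F[\xi]/(\xi^2+\alpha\xi+\beta)$
\end{tabular}
\end{center}
Here $\rho\in F^*$. Thus $E$ runs through the $2$-dimensional unital algebras up to isomorphism. Their conjugation is written $g\mapsto\bar g$, and $N(g)=g\bar g$. If $\chi\ne2$ we take the pairs $(\alpha,\beta)$ to be the $(0,\eta)$. If $\chi=2$ we take the $(0,\tau)$, and the $(1,\beta)$ with $\beta$ modulo $\{t^2+t\}$. An entry with a subscript $2$, $3$ or $\ne2$ occurs only for the indicated $\chi$.

We write $\Delta_{ij}=e_i\wedge e_j$, where the $e_i$ are dual to the $x_i$. The plane $P=\langle x_1,x_2\rangle$ carries the form $\det$, with $\det(x_1,x_2)=1$. The letters $p,r,u$ denote elements of $P$ unless stated otherwise. When $z=[x_1,x_2]$ we put $\hat p=[p,z]$. A linear form on a plane is given by its values on the basis. A symmetric bilinear form is written $B=(B_{11},B_{12},B_{22})$, and the quadratic form $Q_{11}p_1^2+Q_{12}p_1p_2+Q_{22}p_2^2$ is written $(Q_{11},Q_{12},Q_{22})$. Let $T$ be the stabiliser of $Fx_2$ in $\GL(P)$.

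The rule $Q(p)=\det(p,Ap)$ identifies $\End(P)/F$ with the space of quadratic forms. Up to a scalar, conjugation of $A$ corresponds to a change of variables in $Q$. For symmetric $B$ we have
\begin{equation}\label{kappa}
B(p,Ar)-B(Ap,r)=\kappa\det(p,r),\qquad \kappa=B_{12}Q_{12}-B_{11}Q_{22}-B_{22}Q_{11}.
\end{equation}
So $\kappa$ is a perfect pairing between $\End(P)/F$ and the symmetric forms.

\begin{lem}\label{forms}
Up to scalars, the nonzero forms on $P$ have the following orbit representatives.
\begin{center}
\begin{tabular}{l|l|l}
&under $\GL(P)$&under $T$\\\hline
quadratic&$(\beta,\alpha,1)$&$(\beta,\alpha,1),\ (0,1,0),\ (1,0,0)$\\
symmetric&$(\eta,0,1),\ (0,1,0)_2$&$(\eta,0,1),\ (0,1,0),\ (1,1,0)_2,\ (1,0,0)$
\end{tabular}
\end{center}
\end{lem}

\begin{proof}
The substitution $x_1\to x_1+tx_2$ gives
\begin{align*}
Q&\mapsto(Q_{11}+tQ_{12}+t^2Q_{22},\ Q_{12}+2tQ_{22},\ Q_{22}),\\
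B&\mapsto(B_{11}+2tB_{12}+t^2B_{22},\ B_{12}+tB_{22},\ B_{22}).
\end{align*}
With the diagonal matrices this yields the second column. A non-scalar $A$ makes $P$ a free $F[A]$-module of rank $1$. So the conjugacy class of $F[A]$ is determined by its isomorphism class, which settles quadratic forms under $\GL(P)$. If $B$ is not alternating we can achieve $B_{22}\ne0$, and $\det B$ modulo nonzero squares is an invariant.
\end{proof}

\begin{lem}\label{mult}
Let $B:P\times P\to W$ be symmetric, with image spanning a plane $W$. For exactly one $E$ we can identify $P$ and $W$ with $E$ so that $B(p,r)=pr$. Two such identifications of $P$ differ by an automorphism of $E$ and multiplication by a unit.
\end{lem}

\begin{proof}
By (\ref{kappa}), the $A$ with $B(Ap,r)=B(p,Ar)$ form a plane containing $1$, hence an algebra $E$. The module $P$ is free of rank $1$, and $B$ induces an isomorphism $P\otimes_EP\to W$. An identification amounts to an isomorphism with this algebra and a generator of $P$.
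\end{proof}

The next lemma is the approach through the Klein quadric used in \cite{stroppel} and \cite{cgs}.

\begin{lem}\label{klein}
Two spaces of alternating forms on $F^4$, of the same dimension $\le3$, are in the same $\GL_4(F)$-orbit if and only if the restrictions of the Pfaffian to them are similar. The one exception is that the $3$-dimensional spaces on which the Pfaffian vanishes form two orbits.
\end{lem}

\begin{proof}
We use the following classical facts (see \cite{stroppel}, \cite{taylor}). The Pfaffian is a hyperbolic quadratic form in six variables, and $g\in \GL_4(F)$ multiplies it by $\det g$. Together with the scalars, $\GL_4(F)$ induces a subgroup of index $2$ in the group of similitudes. This subgroup contains no reflection, and has two orbits on totally singular $3$-spaces.

If the restrictions to $W$ and $W'$ are similar, we may thus assume them isometric. By Witt's theorem an isometry of the whole space maps $W$ to $W'$. Outside the exceptional case, $W$ or $W^\perp$ contains a nonsingular vector. The reflection in that vector preserves $W$, and we use it, if necessary, to bring the isometry into the subgroup.
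\end{proof}

\section{Nilpotent Lie algebras of dimension 7}\label{class}

\subsection{Class at most 2}\label{s2}

This case is essentially known (\cite{stroppel}, \cite{bazzoni}); we include the short argument. The algebra is given by a $d_2$-dimensional space of alternating forms on $L/L^2$. For types $(7)$ and $(6,1)$ this space is spanned by one form of rank $0$, $2$, $4$ or $6$, which gives four algebras.

Let $H(E)=(E\times E)\oplus E$, with the last summand central and $[v,v']=\det_E(v,v')$ for $v,v'\in E\times E$. Choose a linear form $\delta:E\to F$ with kernel $F$. The pairing $\delta(gh)$ is nondegenerate, and the Pfaffian of $\delta(m\det_E)$ is a fixed nonzero multiple of $N(m)$. By Lemmas~\ref{forms} and~\ref{klein}, the algebras of type $(4,2)$ are therefore the $H(E)$ and the one given by $\langle\Delta_{12},\Delta_{13}\rangle$.

Consider type $(5,2)$. If the forms have a nonzero common radical, then $L$ is the sum of $F$ and an algebra of type $(4,2)$. Otherwise the pencil contains a form $\theta_1$ of rank $4$, with radical $Fx_5$ say. A second form $\theta_2$ has $\theta_2(\cdot,x_5)\ne0$. So we can choose coordinates with
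$$\theta_1=\Delta_{12}+\Delta_{34},\qquad\theta_2=\Delta_{15}+a\Delta_{23}+b\Delta_{24}+c\Delta_{34},$$
all terms $\Delta_{1j}$ of $\theta_2$ being absorbed in $e_5$. Subtracting $c\theta_1$ removes $c$, and $\mathrm{SL}_2$ acting on $e_3,e_4$ gives $(a,b)=(*,0)$. The pencil contains a form of rank $2$ exactly when $a=0$.

\List Type $(5,2)$: the algebras $H(E)\oplus F$, and those given by $\langle\Delta_{12},\Delta_{13}\rangle$ and $\langle\Delta_{12}+\Delta_{34},\Delta_{15}+*\Delta_{23}\rangle$.

Type $(4,3)$, by Lemma~\ref{klein}: $\langle\Delta_{12},\Delta_{13},\Delta_{14}\rangle$, $\langle\Delta_{12},\Delta_{13},\Delta_{23}\rangle$, and
$$\langle\Delta_{14}+c_{11}\Delta_{23}+c_{12}\Delta_{31}+c_{13}\Delta_{12},\ \ \Delta_{24}+c_{22}\Delta_{31}+c_{23}\Delta_{12},\ \ \Delta_{34}+c_{33}\Delta_{12}\rangle,$$
where the Pfaffian $\sum_{i\le j}c_{ij}t_it_j$ runs through the nonzero ternary quadratic forms up to similarity.

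\subsection{Type $(5,1,1)$}

Use Lemma~\ref{start}, with the chain $x_2,x_3,x_4$. Adding multiples of $x_3$ to the $y_i$ we get $DU=0$. What remains is an alternating form on $Fx_2+U$ with values in $Fx_4$. Its rank and the rank of its restriction to $U$ are invariants. Changing the basis of $U$ and adding an element of $U$ to $x_2$ gives the following.

\List $[x_2,y_1]=*x_4$, $[y_2,y_3]=*x_4$.

\subsection{Type $(4,1,2)$}

By Lemma~\ref{start} the table is
$$[x_1,x_2]=z,\quad[p,z]=\hat p,\quad[p,y_i]=\widehat{A_ip},\quad[y_1,y_2]=\hat v,$$
with $A_1,A_2\in\End(P)$ and $v\in P$. The group $\GL(P)$ conjugates the $A_i$, up to a common scalar, and $\GL(U)$ takes linear combinations. The move $y_i\to y_i+tz$ adds $t$ to $A_i$. Adding elements of $U$ to $x_1,x_2$ adds arbitrary maps $P\to Fv$ to $A_1$ and $A_2$.

If $v=0$, the conjugacy class of $\langle1,A_1,A_2\rangle$ is thus a complete invariant. We apply Lemma~\ref{forms}, through (\ref{kappa}) if this space has dimension $3$. If $v\ne0$ we take $v=x_1$. Then only the $x_2$-coordinates of the $A_ix_1$ matter, and $\mathrm{SL}(U)$ turns them into $(*,0)$.

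\List $v=0$, and $\langle1,A_1,A_2\rangle$ is $F$, or $E$ acting on itself, or the space of self-adjoint maps of one of the forms $(\eta,0,1)$, $(0,1,0)_2$. Further, $v=x_1$, $A_1x_1=*x_2$, $A_1x_2=0$, $A_2=0$.

\subsection{Type $(3,3,1)$}

Put $z_1=[x_2,x_3]$, $z_2=[x_3,x_1]$, $z_3=[x_1,x_2]$ and $[x_i,z_j]=M_{ij}w$. Here $M\ne0$, and the Jacobi identity says that $\tr M=0$. The moves conjugate $M$ and multiply it by scalars. A cyclic $M$ is determined by its characteristic polynomial $X^3+aX+b$, and scalars act by $(a,b)\mapsto(\rho^2a,\rho^3b)$. Any other $M$ has an eigenvalue in $F$ of geometric multiplicity at least $2$, which we scale to $0$ or $1$.

\List The companion matrices with $(a,b)=(\zeta,\zeta)$, $(\epsilon,0)$, $(0,\gamma)$, and the matrices $e_{12}$, $\mathrm{diag}(1,1,-2)$, $(1+e_{12})_3$. Here $e_{12}$ is a matrix unit.

\subsection{Type $(3,2,2)$}\label{s322}

If $(d_1,d_2)=(3,2)$, the kernel of $\bigwedge^2(L/L^2)\to L^2/L^3$ is spanned by some $x_1\wedge x_2$. So $P+L^2$ is canonical. Let $x_0$ be a third generator. Modulo $L^4$ we have
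\begin{equation}\label{t32}
[x_0,p]=p',\quad[x_0,p']=a(p),\quad[p,r']=B(p,r),\quad[x_1,x_2]=c,
\end{equation}
with $a,B,c$ taking values in $W=L^3/L^4$. The Jacobi identity says that $B$ is symmetric, and the values of $a$ and $B$ span $W$. Apart from $\GL(P)$ and $\GL(W)$, the moves are
\begin{align*}
x_0\to\lambda x_0&:\quad a\mapsto\lambda^2a,\ B\mapsto\lambda B,\\
x_0\to x_0+u&:\quad a\mapsto a+B(u,\cdot),\\
x_i\to x_i+u'&:\quad c\mapsto c\pm B(u,x_{3-i})\qquad(i=1,2).
\end{align*}
So $c$ matters only modulo the span $W_0$ of the values of $B$. Now let $\dim W=2$.

If $W_0=0$, then $a$ is bijective, and only the vanishing of $c$ matters.

If $W_0=Fw_1$, write $B=B_0w_1$. The line $a^{-1}(W_0)$ is canonical, and we take it to be $Fx_2$. Bring $B_0$ to its normal form under $T$, and put $w_2=a(x_1)$, $a(x_2)=a_2w_1$, $c=c_2w_2$. We can remove $a_2$ unless $B_0=(1,0,0)$. Scalars in $\GL(P)$ bring $c_2$ to $*$. For $B_0=(1,0,0)$, multiplying $x_0,x_1,x_2$ by $\lambda,\mu_1,\mu_2$ multiplies $a_2,c_2$ by $\lambda\mu_2\mu_1^{-2}$, $\mu_2\lambda^{-2}$. These two factors can be prescribed independently.

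If $W_0=W$, then $c=0$, and Lemma~\ref{mult} gives $B(p,r)=pr$ on $E$. The map $a$ matters modulo multiplications. So we take $a(1)=0$, that is, $a(p)=\delta(p)m$ with $m\in E$. We have $\delta(gp)-p\delta(g)=\bar g\delta(p)$, as one checks for $p=1,\xi$. Hence changing the generator of $P$ by a unit $g$ replaces $m$ by $\bar gg^{-2}m=N(g)g^{-3}m$. So $m$ matters exactly up to $F^*E^{*3}$ and automorphisms of $E$.

\List
\begin{enumerate}
\item $B=0$, $a(x_i)=w_i$, $c=*w_1$.
\item $B=B_0w_1$, $a(x_1)=w_2$, $c=*w_2$. Either $a(x_2)=0$ and $B_0=(\eta,0,1)$, $(0,1,0)$, $(1,1,0)_2$; or $a(x_2)=*w_1$ and $B_0=(1,0,0)$.
\item $P=W=E$, $B(p,r)=pr$, $a(p)=\delta(p)m$, $c=0$. Here $m=0$; or $m$ represents an orbit of $\mathrm{Aut}(E)$ on $E^*/F^*E^{*3}$; or $E$ is not a field and $m$ is one fixed nonzero non-unit.
\end{enumerate}

\subsection{Type $(4,2,1)$}

The possibilities for $L/L^3$ were found in Section~\ref{s2}. Let $L^3=Fw$.

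\medskip\noindent{\bf Case 1:} $L/L^3$ is given by $\langle\Delta_{12},\Delta_{13}\rangle$. We have (\ref{t32}), with $a,B,c$ now scalar multiples of $w$, and a further generator $y$ with
$$[p,y]=b(p)w,\qquad[x_0,y]=ew.$$
The spaces $Fy+L^2$ and $P+Fy+L^2$ are canonical. The move $x_0\to x_0+u$ now also adds $b(u)$ to $e$. Besides scaling, the new moves are
$$y\to y+u':\ b\mapsto b+B(\cdot,u),\ e\mapsto e+a(u);\qquad x_i\to x_i+ty:\ c\mapsto c\pm tb(x_{3-i}).$$
So $a$ and $b$ can be changed freely, except that their restrictions to the radical of $B$ are invariant. We can remove $c$ unless $B=0$ and $b=0$. We can remove $e$ if one of the two restrictions is nonzero. If both vanish we take $a=b=0$, and then $e=0$ if and only if the centre is not contained in $L^2$.

\List
\begin{enumerate}
\item $B=(\epsilon,0,1)$ or $(0,1,0)_2$; $a=b=0$, $c=0$, $e=*$.
\item $B=(1,0,0)$, $a(x_1)=b(x_1)=c=0$; $(a(x_2),b(x_2),e)=(1,*,0)$, $(0,1,0)$, $(0,0,*)$.
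\item $B=0$, $a=(1,0)$, $e=0$; $(b(x_1),b(x_2),c)=(1,0,0)$, $(0,1,0)$, $(0,0,*)$.
\end{enumerate}

\noindent{\bf Case 2:} $L/L^3=H(E)$. Put $V=E\times E$, and let $\theta$ be a cocycle defining $L$. The cocycle identity on $v,\xi v,v'$, with $v$ part of an $E$-basis, gives $\theta(\xi v,z)=\theta(v,\xi z)$ for all $z$ in the centre $E$. Such $v$ span $V$. Hence $\theta(v,z)=\ell(zv)$ for some $F$-linear form $\ell\ne0$ on $V$. Conversely, any such $\ell$ and any alternating $\omega=\theta|_{V\times V}$ define a cocycle, by Cramer's rule.

Adding elements of $L^2$ to the generators adds to $\omega$ arbitrary sums of forms $\ell(z\,\cdot)\wedge\varphi$, where $\varphi\in V^*$. So $\omega$ matters only through its restriction to $R=\{v\mid\ell(Ev)=0\}$, and only modulo coboundaries. Scalars in $\GL(V)$ rescale $\omega$ relative to $\ell$. The centraliser of $L^2$ is $C=R+L^2$. Since $\ell$ is $\delta$ composed with an $E$-linear form, $\GL_2(E)$ and $\mathrm{Aut}(E)$ bring it to $\ell(v_1,v_2)=\delta(mv_1)$, where $m=1$ or $m$ is a fixed nonzero non-unit.

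If $m=1$, then $R=0\times E$ is a plane. There are two algebras, according as $C$ is abelian or not. Otherwise $\dim R=3$, and $\theta=\Delta_{15}+\omega$ in the bases of the list below. For $E=F\times F$ we have $\omega=a\Delta_{23}+b\Delta_{24}$, and $\mathrm{SL}_2$ acting on $x_3,x_4$ gives $\omega=*\Delta_{23}$. For $\xi^2=0$ we have $\omega=a\Delta_{24}+b\Delta_{34}$, and $x_2\to x_2+tx_3$ adds $tb$ to $a$. The resulting algebras are distinguished by $\dim[C,C]$ and, when $\xi^2=0$, by whether $\xi V+L^2$ is abelian. Here $\xi V=\langle x_3,x_4\rangle$ is canonical, being the radical of the degenerate forms in the pencil.

\List The central extensions of
\begin{enumerate}
\item $H(E)$, with $\ell(v)=\delta(v_1)$ and $\omega(v,v')=*\det_F(v_2,v_2')$;
\item $[x_1,x_2]=x_5$, $[x_3,x_4]=x_6$, with $\theta=\Delta_{15}+*\Delta_{23}$;
\item $[x_1,x_2]=x_5$, $[x_1,x_4]=[x_3,x_2]=x_6$, with $\theta=\Delta_{15}+*\Delta_{24}$ or $\Delta_{15}+\Delta_{34}$.
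\end{enumerate}

\subsection{Type $(2,1,2,2)$}

With $z=[x_1,x_2]$, the Jacobi identity on $x_1,x_2,z$ says that $[p,\hat r]\in L^4$ is symmetric in $p,r$. This map determines $L$ and depends only on $p,r$ modulo $L^2$. So Lemma~\ref{mult} applies.

\List $P=E$, $L^4$ is a second copy of $E$, and $[p,\hat r]=pr$.

\subsection{Type $(4,1,1,1)$}

Take the chain $x_2,\ldots,x_5$ of Lemma~\ref{start} and normalise $U$ by $DU=0$. Then $[U,U]\subset L^3\cap\ker D=Fx_5$. For $y,y'\in U$ we get
$$[x_2,x_3]=ax_5,\quad[x_2,y]=b(y)x_4+c(y)x_5,\quad[x_3,y]=b(y)x_5,\quad[y,y']=\omega(y,y')x_5.$$
Scaling $x_1,x_2$ multiplies $a,b,c,\omega$ by $\mu\lambda^{-2},\lambda^{-2},\lambda^{-3},\mu^{-1}\lambda^{-3}$. Besides $\GL(U)$, the other moves are, for $u\in U$,
\begin{align*}
x_2\to x_2+u&:\quad a\mapsto a-b(u),\ c\mapsto c+\omega(u,\cdot),\\
x_1\to x_1+u&:\quad c\mapsto c+2b(u)b,\\
x_1\to x_1+tx_2&:\quad c\mapsto c-2tab.
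\end{align*}
If $\omega\ne0$, write $c=\omega(u_0,\cdot)$. We can remove $c$, and $a+b(u_0)$ is fixed by the three displayed moves. If $\omega=0$ and $b\ne0$ we can remove $a$, and $c$ matters modulo $2Fb$. If $\omega=0$ and $b=0$, the displayed moves act trivially.

\List $\omega(y_1,y_2)=1$, $a=*$, $b=(*,0)$, $c=0$. Next, $\omega=0$, $a=*$, $b=0$, $c=(*,0)$. Finally, $\omega=0$, $a=0$, $b=(1,0)$, with $c=(0,*)$ or $(1,0)_2$.

\subsection{Type $(3,1,2,1)$}\label{s3121}

By Lemma~\ref{start} and the Jacobi identity on $x_1,x_2,z$ and on $x_1,x_2,y$, the table is
$$[x_1,x_2]=z,\quad[p,z]=\hat p,\quad[p,\hat r]=B(p,r)w,\quad[p,y]=\widehat{Ap}+a(p)w,\quad[z,y]=\kappa w.$$
Here $B\ne0$ is symmetric and $\kappa$ is given by (\ref{kappa}). The move $y\to y+tz$ adds $t$ to $A$, so $A$ may be replaced by its quadratic form $Q$. The group $\GL(P)$ acts, and $B,Q,a$ can be rescaled independently.

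The move $y\to y+\hat u$ adds $B(\cdot,u)$ to $a$, and $p\to p+\det(u,p)z$ adds $-B(\cdot,Au)$. Under $p\to p+\det(u,p)y$ the element $z$ becomes $z+[u,y]$, and $\hat p$ becomes $\hat p+(B(p,Au)-\kappa\det(u,p))w$. By (\ref{kappa}) this gives
\begin{equation}\label{amove}
a(p)\mapsto a(p)-B(p,A^2u)+\kappa\,\big(Q(p+u)-Q(p)-Q(u)\big).
\end{equation}

Let $B$ be degenerate, say $B=(1,0,0)$. Then $Q$ is to be taken modulo $T$, only $a(x_2)$ matters, and $\kappa=-Q_{22}$. By (\ref{amove}) we can remove $a(x_2)$ if $Q_{22}\ne0$ and $(Q_{12},2Q_{22})\ne(0,0)$. Otherwise it can only be rescaled.

Let $B$ be nondegenerate. Then we take $a=0$, and we need the orbits of the similitudes of $B$ on the forms $Q$ up to scalars. For alternating $B$ this is Lemma~\ref{forms}. So let $B=(\epsilon,0,1)$.

Suppose that $\chi\ne2$. Identify $P$ with $K=F[\xi]/(\xi^2+\epsilon)$ by $x_1=\xi$, $x_2=1$, so that $B(p,p)=N(p)$. An isometry fixing $1$ sends $\xi$ to $\pm\xi$. Hence the similitudes are $p\mapsto gp$ and $p\mapsto g\bar p$, with $g\in K^*$. Modulo $F$ we can write uniquely $Ap=k\xi p+m\bar p$, with $k\in F$, $m\in K$. The similitudes act through $(k,m)\mapsto(k,mg/\bar g)$ and $(k,m)\mapsto(-k,\bar m)$. By Hilbert's Theorem~90, which also holds for $K=F\times F$, the $g/\bar g$ are all the elements of norm $1$. This gives item 2 below.

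Suppose that $\chi=2$. Then $B(p,r)=\det(p,Xr)$, with $X=\left(\begin{smallmatrix}0&1\\\epsilon&0\end{smallmatrix}\right)$. A similitude conjugates $X$ to a multiple $\rho X$, and $X^2=\epsilon$ forces $\rho=1$. So up to scalars the similitudes are $1$ and the $t+X$ with $t^2\ne\epsilon$. Write $Q=(k,h,0)+c(\epsilon,0,1)$. Then $XA+AX=hX+k$. Hence conjugation by $t+X$ fixes $k,h$ and adds $(ht+k)/(t^2+\epsilon)$ to $c$. Since the action is by translations, the set
$$\Gamma(\epsilon,k,h)=\{0\}\cup\{(ht+k)/(t^2+\epsilon)\mid t\in F,\ t^2\ne\epsilon\}$$
is an additive subgroup of $F$.

\List Here $a=0$ unless stated otherwise.
\begin{enumerate}
\item $B=(1,0,0)$, with one of: $Q=(*,0,0)$ or $(0,1,0)$, and $a=(0,*)$; \ $Q=(\beta,\alpha,1)$; \ $Q=(\tau,0,1)_2$ and $a=(0,1)$.
\item For $\chi\ne2$: $B=(\epsilon,0,1)$ and $Ap=k\xi p+m\bar p$. The pair $(k,m)$ is $(*,0)$; or $(1,m)$, with one $m$ for each value $N(m)\in N(K^*)$; or $(0,m)$, with one $m$ for each class of $N(m)$ in $N(K^*)/F^{*2}$; or, if $-\epsilon$ is a square, $(*,m_0)$ for one fixed $m_0\ne0$ of norm $0$.
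\item For $\chi=2$: $B=(0,1,0)$, with $Q=0$ or $(\beta,\alpha,1)$.
\item For $\chi=2$: $B=(\epsilon,0,1)$ and $Q=(k,h,0)+c(\epsilon,0,1)$. Either $(k,h,c)=(0,0,*)$; or $(k,h)$ is $(1,0)$ or $(\zeta,1)$, and $c$ runs through representatives of $F/\Gamma(\epsilon,k,h)$.
\end{enumerate}

\subsection{Type $(3,2,1,1)$}\label{s3211}

Let $L^3=\langle w_1,w_2\rangle$ and $L^4=Fw_2$. Modulo $L^4$ we have (\ref{t32}), with values in $Fw_1$ and $(a,B)\ne0$. Write $[x_0,w_1]=\ell_0w_2$, $[p,w_1]=\ell(p)w_2$ and $[x_1',x_2']=mw_2$. The Jacobi identity on $x_0,p,r'$ and on $x_1,x_2,r'$ gives
$$\ell_0B(p,r)=m\det(p,r)+\ell(p)a(r),\qquad\ell(x_1)B(x_2,r)=\ell(x_2)B(x_1,r).$$
If $\ell=0$, then $\ell_0\ne0$ and $B$ is alternating. So either $B=0$ and $m=0$ (Case~1), or $\chi=2$ and we may take $B=\det$ (Case~3). If $\ell\ne0$, take $\ell=(1,0)$. Then $B(x_2,\cdot)=0$, $m=0$ and $a=\ell_0B(x_1,\cdot)$. So we may take $B=(1,0,0)$, and $x_0\to x_0-\ell_0x_1$ gives $a=0$, $\ell_0=0$ (Case~2). The rank of $B$ separates the cases. In the first two we rename the generators and parameters.

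\medskip\noindent{\bf Case 1.} Write $x_1$ for the old $x_0$. Let $x_2,y$ be a basis of the old $P$ with $a(y)=0$. Then $x_2,\ldots,x_5$ is a chain. Put $y'=Dy$, and normalise $y$ by $Dy'=0$, using multiples of $x_3$. The table is
\begin{gather*}
[x_2,x_3]=ax_5,\quad[x_2,y']=bx_5,\quad[x_2,y]=cx_4+dx_5,\\
[x_3,y]=(c-b)x_5,\quad[y,y']=fx_5.
\end{gather*}
Scaling multiplies $a,b,c,d,f$ by $\mu\lambda^{-2},\nu\lambda^{-2},\nu\lambda^{-2},\nu\lambda^{-3},\nu^2\mu^{-1}\lambda^{-2}$. Further,
$$x_2\to x_2+ty:\quad a\mapsto a+t(2b-c)+t^2f,\quad b\mapsto b+tf.$$
The remaining moves change only $d$, to which they add the following amounts.
$$\begin{array}{c|c|c|c|c}
x_2+tx_3&y+ty'&x_2+ty'&x_1+tx_2&x_1+ty\\\hline
-tb&tb&-tf&-ta(b+2c)&-t(af+bc-2c^2)\end{array}$$
For the fourth, $\tilde x_4=x_4+tax_5$ and $\tilde y=y-t(b+c)x_3$. For the fifth, $\tilde x_4=x_4+t(b-2c)x_5$ and $\tilde y=y-tf\tilde x_3$.

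So $d$ can be removed unless $b=f=2c=0$, and in that case it can only be rescaled. If $f\ne0$ we get $f=1$, $b=0$, and the pair $(af-b^2+bc,\,c)$ is invariant up to factors $(\rho^2,\rho)$. If $f=0$, then $(b,c)$ is invariant up to a scalar, and $a$ can be removed unless $2b=c$.

\List $(a,b,c,d,f)=(\zeta,0,1,0,1)$, $(\eta,0,0,0,1)$, $(0,\zeta,1,0,0)$, $(0,1,0,0,0)$, $(1,1,2,0,0)$, $(*,0,0,*,0)$, $(0,0,1,1,0)_2$.

\medskip\noindent{\bf Case 2.} Keep $x_1$, and write $x_2,y$ for the old $x_0,x_2$. Again $x_2,\ldots,x_5$ is a chain. Normalise $y$ by $Dy=0$. The table is
$$[x_2,y]=z,\quad[x_2,x_3]=ax_5,\quad[x_1,z]=[x_3,y]=bx_5,\quad[x_2,z]=cx_5,\quad[y,z]=fx_5.$$
Both $\langle x_1,y\rangle$ and $\langle x_2,y\rangle$ are canonical modulo $L^2$. Scaling multiplies $a,b,c,f$ by $\mu\lambda^{-2}$, $\nu\lambda^{-2}$, $\mu\nu\lambda^{-3}$, $\nu^2\lambda^{-3}$. The other moves are
$$x_2\to x_2+ty:\ a\mapsto a-tb,\ c\mapsto c+tf;\qquad x_1\to x_1+ty:\ a\mapsto a-tc,\ b\mapsto b+tf.$$
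They fix $af+bc$. If $f\ne0$ we remove $b$ and $c$. If $f=0$ and $(b,c)\ne(0,0)$ we remove $a$.

\List $(a,b,c,f)=(*,0,0,*)$, $(0,1,*,0)$, $(0,0,1,0)$.

\medskip\noindent{\bf Case 3} ($\chi=2$). The moves of Section~\ref{s322} remove $a$ and $c$ modulo $L^4$. This fixes the line $Fx_0$ modulo $L^2$. With new parameters, the table is
\begin{gather*}
[x_0,p]=p',\quad[x_1,x_2']=[x_2,x_1']=w_1,\quad[x_0,w_1]=[x_1',x_2']=w_2,\\
[x_0,p']=a(p)w_2,\quad[x_i,x_i']=b_iw_2\ \ (i=1,2),\quad[x_1,x_2]=dw_2.
\end{gather*}
Any other frame is reached by $x_0\to\lambda x_0$ and some $g\in\GL(P)$, followed by a substitution which modulo $L^3$ is $x_0\to x_0+u'$, $p\to p+(Xp)'$. The condition $[x_1,x_2]\in L^4$ means $\tr X=0$. The substitution fixes $a$ and adds $\det(Xp,p)w_2$ to $[p,p']$. So we can achieve $b_1=b_2=0$. To keep this, $X$ must be a scalar $t$, and then $d\mapsto d+t^2$. Finally $(\lambda,g)$ sends $a,d$ to $(a\circ g)/\det g$, $\lambda^{-2}d$.

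\List For $\chi=2$: $a=(*,0)$, $b_1=b_2=0$, $d=\tau$.

\subsection{Type $(2,1,2,1,1)$}

Let $w_1$ span $L^4/L^5$, and take $x_2$ in the centraliser of $L^4$. The Jacobi identity on $x_1,x_2,z$ and on $x_1,x_2,\hat r$ gives
\begin{gather*}
[x_1,x_2]=z,\quad[p,z]=\hat p,\quad[x_1,w_1]=w_2,\\
[p,\hat r]=B(p,r)w_1+B'(p,r)w_2,\quad[z,\hat r]=B(x_2,r)w_2,
\end{gather*}
with $B\ne0$ and $B'$ symmetric. The move $w_1\to w_1-tw_2$ adds $tB$ to $B'$. Under $p\to p+\det(u,p)z$ the element $\hat r$ becomes $\hat r+B(r,u)w_1$ modulo $L^5$. So $B'(p,r)$ increases by $\det(u,p)B(x_2,r)+p_1B(r,u)=u_1B(p,r)$. The forms $B,B'$ can be rescaled independently. We therefore need the $T$-orbits of the pairs $(B,\,B'\bmod FB)$, each member taken up to scalars. We use the formula in the proof of Lemma~\ref{forms}.

If $B_{22}\ne0$, take $B=(a,0,1)$ and $B'=(b,c,0)$. Only diagonal matrices remain, and they send $a$, $(b:c)$ to $\rho^2a$, $(\rho b:c)$. If $B_{22}=0$ and $B_{12}B'_{22}\ne0$, take $B=(a,1,0)$ and $B'=(-b,0,1)$. Then $T$ acts on $(a,b)$ by the relation that defines the pairs $(\alpha,\beta)$. If $B_{22}=B'_{22}=0$ and $B_{12}\ne0$, then $B'$ reduces to $(*,0,0)$. If $B=(1,0,0)$, take $B'=(0,b,c)$, and use $b\mapsto b+tc$.

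\List
$$\begin{array}{l|l}
B&B'\\\hline
(\eta,0,1)&(*,0,0),\ (0,1,0)\\
(\zeta,0,1)&(1,1,0)\\
(\alpha,1,0)&(-\beta,0,1)\\
(0,1,0),\ (1,1,0)_2&(*,0,0)\\
(1,0,0)&(0,*,0),\ (0,0,1)\end{array}$$

\subsection{Type $(2,1,1,1,2)$}

Here $x_2,\ldots,x_6$ is a chain and $x_7=[x_2,x_5]$. By (\ref{rec}),
$$[x_2,x_3]=ax_5+bx_6+cx_7,\quad[x_2,x_4]=ax_6,\quad[x_3,x_4]=-x_7.$$
Scaling multiplies $a,b,c$ by $\mu\lambda^{-2},\mu\lambda^{-3},\lambda^{-2}$. The moves $x_2\to x_2+tx_3$ and $x_2\to x_2+tx_4$ add $-t^2$ and $2t$ to $c$. For $x_1\to x_1+tx_2$ we find $\tilde x_5=x_5+2tax_6+t^2ax_7$ and $\tilde x_6=x_6+tx_7$, so
$$b\mapsto b-2ta^2,\qquad c\mapsto c-tb+t^2a^2.$$
Thus $c$ can be removed unless $\chi=2$ and $b=0$, and $b$ can be removed if $2a\ne0$.

\List $(a,b,c)=(*,0,\tau)$, $(0,1,0)$, $(1,1,0)_2$.

\subsection{Type $(3,1,1,1,1)$}\label{s31111}

Take $x_1,\ldots,x_5,y$ as in Lemma~\ref{start}. Since $[y,x_5]=0$, the vanishing of $[x_2,x_5]$ does not depend on the choices.

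\medskip\noindent{\bf Case 1:} $[x_2,x_5]=0$. The chain extends to $x_6$, and we normalise $y$ by $Dy=0$. Then (\ref{rec}) gives
\begin{gather*}
[x_2,x_3]=ax_5+bx_6,\quad[x_2,x_4]=ax_6,\\
[x_2,y]=cx_4+dx_5+ex_6,\quad[x_3,y]=cx_5+dx_6,\quad[x_4,y]=cx_6.
\end{gather*}
Scaling multiplies $a,b,c,d,e$ by $\mu\lambda^{-2},\mu\lambda^{-3},\nu\lambda^{-2},\nu\lambda^{-3},\nu\lambda^{-4}$. The other moves are
\begin{align*}
x_2\to x_2+ty&:\quad a\mapsto a-tc,\quad b\mapsto b-td,\\
x_1\to x_1+ty&:\quad b\mapsto b+2tac,\quad d\mapsto d+2tc^2,\quad e\mapsto e+5tcd+5t^2c^3,\\
x_1\to x_1+tx_2&:\quad b\mapsto b-2ta^2,\quad d\mapsto d-2tac,\quad e\mapsto e-2tbc-3tad+5t^2a^2c.
\end{align*}
For the second, note that $\tilde D=D-t(cD^2+dD^3+eD^4)$ on the span of the chain. For the third, $\tilde x_4=x_4+t(ax_5+bx_6)$, $\tilde x_5=x_5+2tax_6$, and $\tilde y\equiv y-tcx_3-t(d-tac)x_4$ modulo $L^4$.

Let $c=0$. Then $a,d$ can only be rescaled. We can remove $b$ unless $2a=d=0$, and $e$ unless $3ad=0$. What is left scales to $0$ or $1$.

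Let $c\ne0$. We take $c=1$, $a=0$. Between two frames with $a=0$ the new $x_2$ has no $y$-component, so the first move is no longer needed. There remain scaling, $(d,e)\mapsto(d+2t,e+5td+5t^2)$, and $e\mapsto e-2tb$. If $\chi\ne2$ we remove $d$, and also $e$ when $b\ne0$. If $\chi=2$ we have the relation that defines the pairs $(\alpha,\beta)$.

\List $(a,b,c,d,e)=(0,*,0,0,*)$, $(0,0,0,1,*)$, $(1,0,0,0,*)$, $(1,1,0,0,*)_2$, $(1,0,0,1,0)$, $(1,0,0,1,1)_3$, $(0,0,1,\alpha,\beta)$, $(0,1,1,0,0)_{\ne2}$, $(0,1,1,\alpha,\beta)_2$.

\medskip\noindent{\bf Case 2:} $x_6=[x_2,x_5]\ne0$. We choose $x_1$ with $Dx_5=0$, so the move $x_1\to x_1+tx_2$ is excluded. Normalise $y$ by $Dy\in L^5$ and $[x_2,y]\in\langle x_4,x_5\rangle$. Then (\ref{rec}) gives
\begin{gather*}
[x_2,x_3]=ax_5+bx_6,\quad[x_3,x_4]=-x_6,\\
[x_2,y]=cx_4+dx_5,\quad[x_3,y]=cx_5,\quad[x_1,y]=fx_6.
\end{gather*}
The Jacobi identity on $x_2,x_3,y$ says that $2c=0$. Scaling multiplies $a,b,c,d,f$ by $\mu\lambda^{-2}$, $\lambda^{-2}$, $\nu\lambda^{-2}$, $\nu\lambda^{-3}$, $\nu\mu^{-2}\lambda^{-2}$. Each of the other moves changes at most one parameter.
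$$\begin{array}{c|c|c|c|c}
x_2+ty&x_2+tx_3&x_2+tx_4&x_1+ty&x_1+tx_3\\\hline
a\mapsto a-tc&b\mapsto b-t^2&b\mapsto b+2t&b\mapsto b-td&f\mapsto f+t^2c\end{array}$$
For the last one, $\tilde x_5=x_5-tx_6$, and $\tilde y\equiv y-tcx_4$ modulo $L^4$.

So $b$ can be removed if $d\ne0$, and reduces to $\tau$ otherwise. If $c=0$, any two nonzero members of $a,d,f$ scale to $1$. Keeping $a=d=1$ forces $\mu=\lambda^2$ and $\nu=\lambda^3$, and then $f$ is multiplied by $\lambda^{-3}$. If $c\ne0$ we take $c=1$, $a=0$, and $f$ matters up to $f\mapsto\mu^{-2}f+t^2$.

\List $(a,b,c,d,f)=(*,\tau,0,0,*)$, $(0,0,0,1,*)$, $(1,0,0,1,0)$, $(1,0,0,1,\gamma)$, $(0,0,1,1,\tau)_2$, $(0,\tau,1,0,\tau')_2$.

\subsection{Type $(2,1,1,1,1,1)$}\label{sfil}

Take the chain $x_2,\ldots,x_5$ of Lemma~\ref{start}.

\medskip\noindent{\bf Case 1:} $[x_2,x_5]\in L^6$. Put $x_6=Dx_5$. By (\ref{rec}) we get successively $[x_3,x_4]\in L^6$, $[x_3,x_5]=0$ and $[x_2,x_6]=0$. So the chain extends to $x_7$, and (cf.\ \cite{ffn})
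$$[x_2,x_3]=ax_5+bx_6+cx_7,\ \ [x_2,x_4]=ax_6+bx_7,\ \ [x_2,x_5]=(a-d)x_7,\ \ [x_3,x_4]=dx_7.$$
Scaling multiplies $a,b,c,d$ by $\mu\lambda^{-2},\mu\lambda^{-3},\mu\lambda^{-4},\mu\lambda^{-2}$. The moves $x_2\to x_2+tx_3$ and $x_2\to x_2+tx_4$ add $t^2d$ and $-2td$ to $c$. For $x_1\to x_1+tx_2$ we find $\tilde x_5=x_5+2tax_6+(2tb+t^2a(a-d))x_7$ and $\tilde x_6=x_6+t(3a-d)x_7$, so
\begin{equation}\label{film}
b\mapsto b-2ta^2,\qquad c\mapsto c-t(5a-d)(b-ta^2).
\end{equation}
If $a=d=0$, only scaling acts. If $d=0$ and $a=1$, then $(b,c)$ transforms like the pair $(d,e)$ in Section~\ref{s31111}, and reduces to $(\alpha,\beta)$. If $d\ne0$ we take $d=1$, and then $a$ is an invariant. For $\chi\ne2$ we remove $c$, and also $b$ if $a\ne0$. For $\chi=2$ we scale $b$ to $0$ or $1$, and the other moves translate $c$ by the additive group
$$\Sigma(a,b)=\{t_1^2+(a+1)(bt_2+a^2t_2^2)\mid t_1,t_2\in F\}.$$

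\List $(a,b,c,d)=(0,*,*,0)$, $(1,\alpha,\beta,0)$, $(\zeta,0,0,1)_{\ne2}$, $(0,1,0,1)_{\ne2}$. Further, $(\zeta,1,c,1)_2$ with $c$ representing an element of $F/\Sigma(\zeta,1)$, and $(\zeta,0,c,1)_2$ with $c$ representing an orbit of $F^{*2}$ on $F/\Sigma(\zeta,0)$.

\medskip\noindent{\bf Case 2:} $x_6=[x_2,x_5]\notin L^6$. Choose $x_1$ with $Dx_5\in L^6$. Then $[x_2,x_4]=D[x_2,x_3]\in L^6$, so $[x_3,x_4]=-x_6$. Applying $D$ to both expressions for $x_6$ gives $Dx_6=[x_3,x_5]=-Dx_6$. The Jacobi identity on $x_2,x_3,x_4$ gives $[x_2,x_6]=0$. Hence $x_7=Dx_6\ne0$ and $\chi=2$. The table is
\begin{gather*}
[x_2,x_5]=[x_3,x_4]=x_6,\quad[x_1,x_6]=[x_3,x_5]=x_7,\quad[x_1,x_5]=fx_7,\\
[x_2,x_3]=ax_5+bx_6+cx_7,\quad[x_2,x_4]=(af+b)x_7.
\end{gather*}
The move $x_2\to x_2+tx_5$ adds $t$ to $c$ and fixes the rest, so we take $c=0$. The parameters $a,b$ are visible in $L/L^6$. As in Case~2 of Section~\ref{s31111}, they transform by $a\mapsto\mu\lambda^{-2}a$, $b\mapsto\lambda^{-2}b+t^2$. Scaling multiplies $f$ by $\mu^{-1}$. The other moves fix $D^4x_2=fx_7$. This is clear except for $x_1\to x_1+tx_3$, where $\tilde x_5=x_5+tx_6$ and $\tilde D\tilde x_5=(f+2t)x_7$.

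\List For $\chi=2$: $c=0$ and $(a,b,f)=(*,\tau,0)$, $(0,\tau,1)$, or $(\epsilon,b,1)$ with $b$ representing an element of the additive quotient $F/\{t^2\mid t\in F\}$.

\subsection{The list}

All seventeen types have now been treated. The type is an invariant, so the lists above together contain each algebra exactly once. This is the first statement of Theorem~\ref{main}.

Let $F=\F_q$ and $g=\gcd(q-1,3)$. Then $\epsilon$ takes two values for odd $q$ and one for even $q$. The symbols $\gamma$, $\tau$ and $(\alpha,\beta)$ take $g$, $1$ and $3$ values. There are four similarity classes of nonzero ternary quadratic forms. Three of the lists need a further remark.

In Section~\ref{s322} there are always four orbits of units in total. For $E=F\times F$ and $E=\F_{q^2}$, the group $E^*/F^*E^{*3}$ has order $\gcd(q-1,3)$ and $\gcd(q+1,3)$ respectively, and conjugation inverts it. This gives three orbits if $\chi\ne3$, and two if $\chi=3$. For $\xi^2=0$ the group is $F/3F$, with $F^*$ acting by multiplication. This gives one orbit if $\chi\ne3$, and two if $\chi=3$.

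In Section~\ref{s3121} with $q$ odd, the norms are surjective, so item 2 has $2q+8$ members. For even $q$ take $\epsilon=1$. Putting $v=1/(t+1)$ shows that $\Gamma(1,k,h)=\{hv+(h+k)v^2\mid v\in F\}$. For $(k,h)\neq(0,0)$ this has index $2$ if $h(h+k)\ne0$, and index $1$ otherwise. So item 4 has $2q+2$ members.

In Section~\ref{sfil} with $q$ even, every element is a square, so $\Sigma(a,b)=F$.

Let $j=1$ if $\chi=3$, and $j=0$ otherwise. We obtain the following numbers.
$$\begin{array}{l|c|c||l|c|c}
\text{type}&q\text{ odd}&q\text{ even}&\text{type}&q\text{ odd}&q\text{ even}\\\hline
(7),\,(6,1)&4&4&(2,1,2,2)&3&3\\
(5,2)&6&6&(4,1,1,1)&10&11\\
(4,3)&6&6&(3,1,2,1)&2q+17&2q+16\\
(5,1,1)&4&4&(3,2,1,1)&2q+16&2q+18\\
(4,1,2)&9&9&(2,1,2,1,1)&q+17&q+16\\
(3,3,1)&q+g+4+j&q+g+3&(2,1,1,1,2)&3&4\\
(3,2,2)&23&23&(3,1,1,1,1)&g+20+j&g+26\\
(4,2,1)&24&24&(2,1,1,1,1,1)&q+8&2q+11
\end{array}$$
The totals are $7q+174+2g+2j$ and $8q+184+2g$. This completes the proof of Theorem~\ref{main}.

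\section{Example}\label{exa}

The moves also identify a given algebra. Let $F=\Q$, and let $L$ have the chain $x_2,\ldots,x_7$ and
$$[x_2,x_3]=x_5+2x_6+13x_7,\quad[x_2,x_4]=x_6+2x_7,\quad[x_2,x_5]=x_7.$$
This is Case~1 of Section~\ref{sfil}, with parameters $(1,2,13,0)$. By (\ref{film}), replacing $x_1$ by $x_1+x_2$ gives $(1,0,8,0)$. Scaling with $\lambda=2$, $\mu=4$ then gives $(1,0,2,0)$. So the generators $2x_1+2x_2$ and $4x_2$ exhibit $L$ as the member of the list with $(\alpha,\beta)=(0,2)$. It is isomorphic to the member with $(\alpha,\beta)=(0,1)$ over $\R$, but not over $\Q$.

\section{Comments}\label{comm}

For $q=2,3,5$, Theorem~\ref{main} gives $202$, $199$ and $211$ algebras. These are the totals that Schneider found by computer. Our numbers also agree, for each of the seventeen types, with Tables 3--5 of \cite{schneider}. Neither these tables nor Vaughan-Lee's formula enter the proof, so they are an independent check on it.

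Over an algebraically closed field with $\chi\ne2$, the list can be arranged into six families indexed by $F$ and $149$ further algebras, or $152$ if $\chi=3$. For $\chi=2$ there are seven such families and $172$ further algebras. The additional family is filiform.

By Mal'cev's correspondence (\cite{malcev}), the list for $F=\Q$ also classifies the finitely generated torsion-free nilpotent groups of Hirsch length $7$ up to commensurability.

\begin{thebibliography}{99}

\bibitem{bazzoni} G.~Bazzoni. Minimal algebras and $2$-step nilpotent Lie algebras in dimension 7. arXiv:1112.0109.

\bibitem{cgs} S.~Cical\`o, W.~A. de~Graaf, and C.~Schneider. Six-dimensional nilpotent Lie algebras. {\em Linear Algebra Appl.}, 436:163--189, 2012. Revised version: arXiv:1011.0361.

\bibitem{ffn} O.~J. Falc\'on, R.~M. Falc\'on, and J.~N\'u\~nez. Isomorphism and isotopism classes of filiform Lie algebras of dimension up to seven. arXiv:1510.07066.

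\bibitem{gjk} J.~R. G\'omez, A.~Jim\'enez-Merch\'an, and Y.~Khakimdjanov. Low-dimensional filiform Lie algebras. {\em J. Pure Appl. Algebra}, 130:133--158, 1998.

\bibitem{gong} M.-P. Gong. {\em Classification of nilpotent Lie algebras of dimension 7 (over algebraically closed fields and $\R$)}. PhD thesis, University of Waterloo, 1998.

\bibitem{graaf} W.~A. de~Graaf. Classification of 6-dimensional nilpotent Lie algebras over fields of characteristic not 2. {\em J. Algebra}, 309:640--653, 2007.

\bibitem{malcev} A.~I. Mal'cev. On a class of homogeneous spaces. {\em Izv. Akad. Nauk SSSR Ser. Mat.}, 13:9--32, 1949.

\bibitem{ovl} E.~A. O'Brien and M.~R. Vaughan-Lee. The groups with order $p^7$ for odd prime $p$. {\em J. Algebra}, 292:243--258, 2005.

\bibitem{schneider} C.~Schneider. A computer-based approach to the classification of nilpotent Lie algebras. {\em Experiment. Math.}, 14:153--160, 2005. Table numbers refer to arXiv:math/0406365.

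\bibitem{seeley} C.~Seeley. 7-dimensional nilpotent Lie algebras. {\em Trans. Amer. Math. Soc.}, 335:479--496, 1993.

\bibitem{ss} T.~Skjelbred and T.~Sund. Sur la classification des alg\`ebres de Lie nilpotentes. {\em C. R. Acad. Sci. Paris S\'er. A-B}, 286(5), 1978.

\bibitem{stroppel} M.~Stroppel. The Klein quadric and the classification of nilpotent Lie algebras of class two. {\em J. Lie Theory}, 18:391--411, 2008.

\bibitem{taylor} D.~E. Taylor. {\em The geometry of the classical groups}. Heldermann, Berlin, 1992.

\bibitem{vergne} M.~Vergne. Cohomologie des alg\`ebres de Lie nilpotentes. Application \`a l'\'etude de la vari\'et\'e des alg\`ebres de Lie nilpotentes. {\em Bull. Soc. Math. France}, 98:81--116, 1970.

\bibitem{wilk} D.~Wilkinson. The groups of exponent $p$ and order $p^7$ ($p$ any prime). {\em J. Algebra}, 118:109--119, 1988.

\end{thebibliography}
\end{document}
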